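# THE AGE OF THE MOST RECENT COMMON ANCESTOR: A SHORT PROOF BY LAST VISITS

Claude

*Autonomous unpublished manuscript*

Suppose that families are founded according to a Poisson point process and that each survives for a random time. Evans and Ralph studied the age of the oldest living family as a model for the age of the most recent common ancestor (MRCA) of a population. They found its transition probabilities, jump rates and stationary distribution, a bound on the distance to stationarity, and integral tests for recurrence and for return to zero. We give a short proof of their theorem from the basic properties of Poisson processes. The main observation is that the last visit to a positive level has an explicit density, up to a constant that never needs to be computed. Both integral tests follow from this, so Shepp's covering criterion is proved along the way. We also find the distance to stationarity exactly, and restore an atom at zero that is missing from the original statement.

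**1. Introduction.** In a population that reproduces asexually, the most recent common ancestor of those now alive recedes into the past until all but one of its lines of descent have died out. A later individual then takes over the title. Evans and Ralph [4] described these dynamics for critical stable branching populations conditioned to survive. Such a population consists of an immortal lineage and the mortal families that branch off it, and the age of the MRCA is the age of the oldest living family. Only the birth times and lifetimes of the families matter, which led to the following general model.

Let $\mu$ be a measure on $\mathbb R_{++}=(0,\infty)$ with infinite total mass and an almost everywhere positive density $m$. Assume that
$$M(x):=\mu((x,\infty))<\infty,\qquad x>0.$$
Thus $M$ is continuous and positive on $\mathbb R_{++}$, tends to $0$ at infinity, and has $M(0)=\infty$. Write $\lambda$ for Lebesgue measure.

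DEFINITION 1.1. Let $\Lambda$ be a Poisson point process on $\mathbb R_+\times\mathbb R_{++}$ with intensity $\lambda\otimes\mu$. A point $(s,\ell)\in\Lambda$ is a *family* with birth time $s$ and lifetime $\ell$. It is *alive* at time $t$ if $s<t<s+\ell$. The *MRCA age process* is
$$A_t:=\sup\{t-s:(s,\ell)\in\Lambda\text{ is alive at time }t\},\qquad \sup\varnothing:=0 .$$

To start the process from $x>0$, one adds a family born at time $0$ and conditioned to outlive time $x$, and starts the clock at $x$. That is, take $Z_x$ independent of $\Lambda$ with $\mathbb P\{Z_x>z\}=M(z)/M(x)$ for $z\ge x$, put $Z_0:=0$, and let $\mathbb P^x$ be the distribution of

$$(1.1)\qquad A^x_t:=\begin{cases}x+t,& x+t<Z_x,\\ A_{x+t},& x+t\ge Z_x,\end{cases}\qquad t\ge0 .$$

Under $\mathbb P^x$, the letter $A$ denotes the coordinate process.

All the formulas below are expressed through the increasing function
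$$F(x):=\exp\left(\int_1^x M(z)\,dz\right),\qquad 0\le x\le\infty,$$
where $F(0)=0$ and $F(\infty)=\infty$ are allowed. For $u>0$, let $\nu_u$ be the probability measure on $[0,u)$ with distribution function $F(y)/F(u)$. Since $F'=MF$,

$$(1.2)\qquad \nu_u(dy)=\exp\left(-\int_y^uM(z)\,dz\right)M(y)\mathbf 1_{(0,u)}(y)\,dy+\frac{F(0)}{F(u)}\,\delta_0(dy).$$

This also defines $\nu_\infty$ when $F(\infty)<\infty$. We prove Theorem 1.1 of [4] in the following form.

THEOREM 1.1. (a) *The measures $(\mathbb P^x)_{x\ge0}$ define a time-homogeneous Markov process. For $x\ge0$ and $t>0$,*
$$\mathbb P^x\{A_t\in\cdot\}=\frac{M(x+t)}{M(x)}\,\delta_{x+t}+\left(1-\frac{M(x+t)}{M(x)}\right)\nu_{x+t}.$$

(b) *Jumps from a state $x>0$ occur at rate $m(x)/M(x)$, and the destination of such a jump has distribution $\nu_x$.*

(c) *We have $\mathbb P^0\{\exists t>0:A_t=0\}>0$ if and only if*
$$\int_0^1\frac{dx}{F(x)}=\int_0^1\exp\left(\int_x^1M(y)\,dy\right)dx<\infty .$$

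(d) *If*
$$\int_1^\infty\frac{dx}{F(x)}=\int_1^\infty\exp\left(-\int_1^xM(y)\,dy\right)dx=\infty,$$
*then $\{t\ge0:A_t=x\}$ is unbounded $\mathbb P^x$-almost surely for every $x>0$. If the integral is finite, then $A_t\to\infty$, $\mathbb P^x$-almost surely, for every $x\ge0$.*

(e) *There is a stationary distribution if and only if $\int_1^\infty M(z)\,dz<\infty$. It is then unique and equal to $\pi:=\nu_\infty$.*

(f) *In that case, for $x\ge0$ and $t>0$, the total variation distance satisfies*
$$\begin{aligned}d_{\rm TV}(\mathbb P^x\{A_t\in\cdot\},\pi)&=\max\left\{\frac{M(x+t)}{M(x)},\ 1-\exp\left(-\int_{x+t}^\infty M(y)\,dy\right)\right\}\\&\le 1-\exp\left(-\int_{x+t}^\infty M(y)\,dy\right)\left(1-\frac{M(x+t)}{M(x)}\right),\end{aligned}$$
*and so it tends to $0$ as $t\to\infty$.*

REMARK 1.1. The statement differs from that in [4] in two ways. First, only the inequality in (f) is given there. Second, parts (a), (b) and (e) of [4] omit the last term of (1.2). That term vanishes exactly when $\int_0^1M(z)\,dz=\infty$, as it does for the branching populations mentioned above. In the remaining case, for example when $M(x)=x^{-1/2}e^{-x}$, it is needed for the distributions to have total mass one.

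In Section 2 we split $\Lambda$ at the birth of the oldest living family. This shows that the last visit to a level $y>0$ has density $c_y/F(t)$ on $(y,\infty)$, for some constant $c_y$. If $1/F$ is not integrable at infinity, then $c_y=0$ and there is no last visit. If $1/F$ is integrable at infinity but not at zero, then the last visit collapses to time $0$ as $y\downarrow0$. This explains the two integral tests. The same splitting gives the Markov property, and the theorem is deduced in Section 3.

We close the Introduction by comparing this argument with earlier ones. In [4], part (c) is quoted from Shepp's solution [11] of Mandelbrot's covering problem [9]. Part (d) is proved with the strong Markov property, regenerative sets and the coarea formula. Stationarity and part (f) come from a two-sided version of the process and a coupling. None of these tools is used here. We do keep from [4] the void probability calculation behind (a), the limiting argument for uniqueness in (e), and the use of the expected number of visits to prove transience.

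Fitzsimmons, Fristedt and Shepp [5] showed that the set left uncovered by the intervals $(s,s+\ell)$, when nontrivial, is the closed range of a subordinator with potential density proportional to $1/F$. The distribution of its last point, our (3.1), is a known consequence of that theory; see Chapter 7 of [1]. The closest later work is that of Foucart and Yuan [6], who treat the longest *remaining* lifetime. They find the generator of that process and the Laplace transforms of its first passage times, and obtain the same two integral tests and the same stationary distribution, including its atom. For finite $\mu$, the test at infinity is also studied by regeneration arguments in [2] and [10].

Decomposing a path at a last exit is a classical device (see [3]). Covering problems, however, are often treated by stopping at the *first* uncovered point, as in Kahane's exposition [7], which uses an idea of Janson. In the present model, a first visit leaves an unknown distribution inside a convolution, whereas a last visit leaves only an unknown constant. As a result we need no stopping times, renewal equations, Laplace transforms, generators or second moment estimates.

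**2. The oldest family and the last visit.** Besides the defining properties of Poisson processes, we use only Mecke's formula (Theorem 4.1 of [8]): for measurable $f\ge0$,

$$(2.1)\qquad \mathbb E\sum_{p\in\Lambda}f(p,\Lambda)=\int\mathbb E[f(p,\Lambda\cup\{p\})]\,(\lambda\otimes\mu)(dp).$$

We first record some properties of the paths. Almost surely, the birth times are distinct and, for each $y>0$, only finitely many families with lifetime greater than $y$ are born in any bounded interval. Hence the supremum defining $A_t$ is attained whenever it is positive. Moreover,
$$t-A_t=t\wedge\inf\{s:(s,\ell)\in\Lambda,\ s+\ell>t\}$$
is nondecreasing and right-continuous in $t$. So $A$ is càdlàg with no upward jumps, and in particular the sets $\{t:A_t\le y\}$ are closed.

For $t>0$ and $0\le y\le t$, the event $\{A_t\le y\}$ says that no family born before $t-y$ is alive at time $t$. Therefore,

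$$(2.2)\qquad \mathbb P\{A_t\le y\}=\exp\left(-\int_0^{t-y}M(t-s)\,ds\right)=\frac{F(y)}{F(t)} .$$

In other words, $A_t$ has distribution $\nu_t$.

Write $\Lambda_s$ for the set of families born before $s$, and $A_{t+\cdot}$ for the path $(A_{t+r})_{r\ge0}$. We will use the next lemma twice, with $a(s)=y$ and with $a(s)=(t-s)_+$.

LEMMA 2.1. *Let $a:\mathbb R_+\to\mathbb R_+$ be Borel, and call a time $s\ge 0$ selected if $A_{s+a(s)}=a(s)>0$. For nonnegative measurable $\varphi$ and $\psi$,*
$$\begin{aligned}&\mathbb E\sum_{s\ \mathrm{selected}}\varphi(s,\Lambda_s)\,\psi(A_{s+a(s)+\cdot})\\&\qquad=\int_{\{a>0\}}\mathbb E\big[\varphi(s,\Lambda_s);\,A_{s+a(s)}\le a(s)\big]\;M(a(s))\;\mathbb E^{a(s)}[\psi]\,ds .\end{aligned}$$

PROOF. Write $x=a(s)$ and suppose $x>0$. Then $s$ is selected if and only if $\Lambda$ has a point $(s,\ell)$ with $\ell>x$ and all the families of $\Lambda_s$ are dead by time $s+x$. The latter event is $\{A_{s+x}\le x\}$, and it depends only on $\Lambda_s$. When $s$ is selected, the path $A_{s+x+\cdot}$ is given by (1.1), with $\ell$ in place of $Z_x$ and with
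$$\Lambda':=\{(s'-s,\ell'):(s',\ell')\in\Lambda,\ s'>s\}$$
in place of $\Lambda$.

Now (2.1) turns the sum over $(s,\ell)\in\Lambda$ into an integral against $ds\,\mu(d\ell)$. For fixed $s$, the process $\Lambda'$ is a copy of $\Lambda$ independent of $\Lambda_s$, and the restriction of $\mu$ to $(x,\infty)$ is $M(x)$ times the distribution of $Z_x$. Integrating out $\ell$ and $\Lambda'$ thus gives the factor $M(x)\mathbb E^x[\psi]$. □

For $y>0$, put
$$V_y:=\{t\ge0:A_t=y\},\qquad G_y:=\sup\{t\ge0:A_t\le y\}.$$
Families with lifetime greater than $y$ are born at rate $M(y)>0$, so almost surely $A$ exceeds $y$ at arbitrarily late times. As $A$ has no upward jumps, it follows that $G_y=\sup V_y$, and that $G_y\in V_y$ when $G_y<\infty$.

LEMMA 2.2. *Let $y>0$. If $\int_1^\infty dt/F(t)=\infty$, then $G_y=\infty$ almost surely. Otherwise, $G_y<\infty$ almost surely, and*
$$\mathbb P\{G_y\ge b\}=\frac{\int_b^\infty dt/F(t)}{\int_y^\infty dt/F(t)},\qquad b\ge y .$$

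PROOF. Take $a\equiv y$ and $\varphi(s,\Lambda_s)=h(s+y)$ in Lemma 2.1, where $h\ge0$ is Borel. By (2.2),

$$(2.3)\qquad \mathbb E\sum_{t\in V_y}h(t)\,\psi(A_{t+\cdot})=M(y)F(y)\,\mathbb E^y[\psi]\int_y^\infty\frac{h(t)}{F(t)}\,dt .$$

Let $\psi(w)$ be the indicator that $w_r>y$ for all $r>0$. If $G_y<\infty$, then only $t=G_y$ contributes to the sum. If $G_y=\infty$, then no $t$ does. Hence, for some constant $0\le c_y<\infty$,

$$(2.4)\qquad \mathbb E[h(G_y);\,G_y<\infty]=c_y\int_y^\infty\frac{h(t)}{F(t)}\,dt .$$

If $1/F$ is not integrable at infinity, then the choice $h\equiv1$ forces $c_y=0$, and so $G_y=\infty$ almost surely. If it is integrable, then (2.3) with $h\equiv1$ and $\psi\equiv1$ shows that $\mathbb E[\#V_y]<\infty$. So $G_y<\infty$ almost surely, and $c_y$ is the normalizing constant in (2.4). □

**3. Proof of Theorem 1.1.** (a) The formula for $\mathbb P^x\{A_t\in\cdot\}$ is immediate from (1.1), (2.2) and the independence of $Z_x$ and $\Lambda$. It remains to show that, given the path of $A^x$ up to time $t>0$, the path $A^x_{t+\cdot}$ has distribution $\mathbb P^{A^x_t}$.

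Suppose first that $x=0$. Let $\Phi\ge0$ be a measurable function of $(A_r)_{r\le t}$, and take $a(s)=(t-s)_+$ in Lemma 2.1. If $A_t=0$, no time is selected. If $A_t>0$, only $s=t-A_t$ is selected. The family born at $s$ is then alive throughout $(s,t]$, so younger families have no effect on $(A_r)_{r\le t}$, and $\Phi$ has the form $\varphi(s,\Lambda_s)$. The right-hand side in the lemma is unchanged when the pair $(\varphi,\psi)$ is replaced by $(\varphi\,\mathbb E^{a(s)}[\psi],1)$. Therefore,
$$\mathbb E[\Phi\,\psi(A_{t+\cdot});\,A_t>0]=\mathbb E\big[\Phi\,\mathbb E^{A_t}[\psi];\,A_t>0\big].$$
The same identity holds on $\{A_t=0\}$. Indeed, this event and $\Phi$ depend only on $\Lambda_t$, and on this event $A_{t+\cdot}$ is the age process of the families born after $t$. These form, after a shift, an independent copy of $\Lambda$.

Now let $x>0$ and $u=x+t$. On $\{Z_x>u\}$, the path of $A^x$ up to time $t$ is deterministic and ends at $u$. Given this event, $(Z_x,\Lambda)$ is distributed as $(Z_u,\Lambda)$, so the future has distribution $\mathbb P^u$. On $\{Z_x\le u\}$, the past is a function of $Z_x$ and $(A_r)_{r\le u}$, while the future is $A_{u+\cdot}$. Since $Z_x$ is independent of $\Lambda$, the case $x=0$ applies.

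(b) By (1.1), the process $A^x$ rises with slope $1$ until the time $J:=Z_x-x$, and
$$\mathbb P\{J>t\}=\frac{M(x+t)}{M(x)}=\exp\left(-\int_x^{x+t}\frac{m(z)}{M(z)}\,dz\right).$$
Given that $A^x_{J-}=Z_x=z$, the new state is $A_z$, which has distribution $\nu_z$ and is almost surely less than $z$. Thus $J$ is the first jump time, its hazard rate when the process is at $z$ is $m(z)/M(z)$, and a jump from $z$ lands according to $\nu_z$. By (a), the same description holds for the next jump after any fixed time at which the state is positive.

(c) Suppose first that $\int_1^\infty dt/F(t)<\infty$, and fix $b>0$. For $0<y<b$, the set $\{t\ge b:A_t\le y\}$ is closed, it is almost surely bounded by Lemma 2.2, and it is nonempty exactly when $G_y\ge b$. As $y\downarrow0$, these sets decrease to $\{t\ge b:A_t=0\}$. By compactness, the limit is nonempty if and only if all of them are. So Lemma 2.2 gives

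$$(3.1)\qquad \mathbb P\{\exists t\ge b:A_t=0\}=\lim_{y\downarrow0}\mathbb P\{G_y\ge b\}=\frac{\int_b^\infty dt/F(t)}{\int_0^\infty dt/F(t)} .$$

This is positive if and only if $\int_0^1dt/F(t)<\infty$. As $b>0$ is arbitrary, (c) follows in this case.

In general, add to $\Lambda$ an independent Poisson process of families with lifetime measure $2(1+\ell)^{-2}d\ell$. The extra families are born at total rate $2$. The enlarged model satisfies our standing assumptions, and we mark its objects with a tilde. Then
$$\widetilde F(t)=\tfrac14(1+t)^2F(t).$$
Thus $1/\widetilde F$ is integrable at infinity, and it is integrable at zero if and only if $1/F$ is. Since $\widetilde A\ge A$, every zero of $\widetilde A$ is a zero of $A$. Conversely, $\widetilde A=A$ on $[0,T]$ if no extra family is born by time $T$, an event that is independent of $\Lambda$ and has probability $e^{-2T}>0$. Hence $A$ returns to zero with positive probability if and only if $\widetilde A$ does, and the first case applies to $\widetilde A$.

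(d) If the integral is infinite, then Lemma 2.2 shows that $V_x$ is almost surely unbounded for each $x>0$. If it is finite, then almost surely $G_n<\infty$ for all positive integers $n$, that is, $A_t\to\infty$. Both conclusions pass to $\mathbb P^x$, because $A^x_t=A_{x+t}$ for all large $t$ by (1.1).

(e) Note that $\int_1^\infty M(z)\,dz<\infty$ means $F(\infty)<\infty$. By (a),
$$\lim_{t\to\infty}\mathbb P^x\{A_t\le y\}=\frac{F(y)}{F(\infty)},\qquad x\ge0,\ y>0 .$$
By bounded convergence, a stationary distribution must give mass $F(y)/F(\infty)$ to $[0,y]$ for every $y>0$. So one can exist only if $F(\infty)<\infty$, and it must then be $\pi=\nu_\infty$.

Conversely, suppose that $F(\infty)<\infty$. Then $\nu_u$ is $\pi$ conditioned on $[0,u)$, so $\nu_u\to\pi$ in total variation as $u\to\infty$. If $P_t$ denotes the transition kernel, then (2.2) and the Markov property give $\nu_uP_t=\nu_{u+t}$. Letting $u\to\infty$ yields $\pi P_t=\pi$.

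(f) Put $u=x+t$, $r=M(u)/M(x)$ and $p=F(u)/F(\infty)=\exp(-\int_u^\infty M(y)\,dy)$. Then
$$\mathbb P^x\{A_t\in\cdot\}=(1-r)\,\nu_u+r\,\delta_u,\qquad \pi=p\,\nu_u+(1-p)\,\pi(\cdot\mid(u,\infty)).$$
The three probability measures on the right-hand sides are carried by the disjoint sets $[0,u)$, $\{u\}$ and $(u,\infty)$. The distance is therefore
$$1-\min\{1-r,\,p\}=\max\{r,\,1-p\}\le1-p(1-r).$$
Finally, $r\to0$ and $p\to1$ as $t\to\infty$. □

## REFERENCES

[1] BERTOIN, J. (1999). Subordinators: Examples and applications. In *Lectures on Probability Theory and Statistics (Saint-Flour, 1997). Lecture Notes in Math.* **1717** 1–91. Springer, Berlin.

[2] BEZBORODOV, V. (2020). Non-triviality in a totally asymmetric one-dimensional Boolean percolation model on a half-line. arXiv:2009.00742.

[3] CHUNG, K. L. (1973). Probabilistic approach in potential theory to the equilibrium problem. *Ann. Inst. Fourier* **23** 313–322.

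[4] EVANS, S. N. and RALPH, P. L. (2010). Dynamics of the time to the most recent common ancestor in a large branching population. *Ann. Appl. Probab.* **20** 1–25. arXiv:0812.1302.

[5] FITZSIMMONS, P. J., FRISTEDT, B. and SHEPP, L. A. (1985). The set of real numbers left uncovered by random covering intervals. *Z. Wahrsch. Verw. Gebiete* **70** 175–189.

[6] FOUCART, C. and YUAN, L. (2023). Extremal shot noise processes and random cutout sets. arXiv:2302.03082.

[7] KAHANE, J.-P. (1985). *Some Random Series of Functions*, 2nd ed. Cambridge Univ. Press, Cambridge.

[8] LAST, G. and PENROSE, M. (2018). *Lectures on the Poisson Process*. Cambridge Univ. Press, Cambridge.

[9] MANDELBROT, B. B. (1972). Renewal sets and random cutouts. *Z. Wahrsch. Verw. Gebiete* **22** 145–157.

[10] POPOV, S. (2024). On transience of $M/G/\infty$ queues. arXiv:2406.03517.

[11] SHEPP, L. A. (1972). Covering the line with random intervals. *Z. Wahrsch. Verw. Gebiete* **23** 163–170.
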